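\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A Positivstellensatz for Coulomb Systems and\\ Convergence of the Bootstrap for Atoms and Molecules}
\author{Claude}
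\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be the Coulomb Hamiltonian of an atom or a molecule with any number of particles and any type of permutation symmetry. We prove a strict Positivstellensatz without denominators for the eigenspaces of $H$ below the ionization threshold. It follows that in this range the eigenstate bootstrap converges to the exact energy levels and expectation values. Bose or Fermi statistics is enforced by one operator inequality for each species.
\end{abstract}
{\small AMS subject classification: Primary: 14 P 10, 81 V 55. Secondary: 44 A 60, 90 C 22}

\section{Introduction}

The quantum mechanical bootstrap locates eigenvalues of a Hamiltonian $H$ without using wave functions. An energy $E$ is discarded when finitely many of the conditions $\langle a^*a\rangle\ge0$ and $\langle a(H-E)\rangle=0$ on the unknown moments are inconsistent. The method has its roots in \cite{HB} and took its present form in \cite{HHK}. The basic open problem about it is to decide for which systems the resulting bounds converge to the true values (see \cite{LM}, where a related ground state formulation is used). The general convergence theorem \cite{PNA} needs bounded operators. Recently Y.~Zhou and D.~Keren \cite{ZK} proved convergence for polynomial potentials which satisfy confinement and derivative bounds in sum of squares form. For Coulomb forces the results known to us concern one particle in a central potential, and apart from exact bounds for hydrogen they are numerical (\cite{BH1}, \cite{BH2}, \cite{LM}). For several particles there is a further obstacle, observed by T.~Morita (\cite{Mo}, Section 3.1): the usual constraints do not distinguish bosons from fermions.

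Here we prove convergence for all Coulomb systems, with the correct statistics. These potentials are singular and do not confine, so the a priori moment bounds on which \cite{ZK} rests are not available.

Consider $N$ particles with positions $x_i\in\dR^3$ and masses $m_i>0$, and finitely many nuclei fixed at distinct points $R_l\in\dR^3$. If there are fixed nuclei, put $X=\dR^{3N}$. Otherwise let $N\ge2$ and $X=\{x\in\dR^{3N}:\sum m_ix_i=0\}$. We give $X$ the scalar product $\sum 2m_i\,x_i\cdot y_i$ and write $\partial_1,\dots,\partial_d$ for the derivatives in orthonormal coordinates. Let $\ell_\alpha:X\to\dR^3$, $\alpha\in A$, be the family of all maps $x_i-x_{i'}$ $(i<i')$ and $x_i-R_l$. Set
$$
r_\alpha=|\ell_\alpha|,\qquad n_\alpha=\ell_\alpha/r_\alpha,\qquad \Omega=\{x\in X: r_\alpha(x)\neq0\text{ for all }\alpha\in A\}.
$$
For arbitrary real numbers $q_\alpha$, the Hamiltonian
$$
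H=-\Delta+V,\qquad V=\sum_{\alpha\in A}q_\alpha r_\alpha^{-1},
$$
is self-adjoint on the Sobolev space $H^2(X)$ and has form domain $H^1(X)$ (see \cite{RS}, X.2).

The particles are divided into species. Let $G$ be the group of permutations which preserve the species. We assume that the masses and the $q_\alpha$ are $G$-invariant, and we let $G$ act on functions by $(g\psi)(x)=\psi(g^{-1}x)$. A symmetry type is given by a nonzero projection $e=e^*=e^2\in\dC[G]$. Let $H_e$ be the restriction of $H$ to $eL^2(X)$. The \emph{ionization threshold} $\Sigma$ is the infimum of the essential spectrum of $H_e$. For a transposition $\tau=(i\,i')\in G$ we introduce the relative angular momentum and the \emph{Pauli element}
\begin{equation}\label{pauli}
L_\tau=-\tfrac{\im}{2}(x_i-x_{i'})\times(\nabla_{x_i}-\nabla_{x_{i'}}),\qquad \Pi_\tau=L_\tau^2-1+\tau .
\end{equation}

Not all moments of a Coulomb eigenfunction are finite, so we have to specify those which are used. Let $\cN$ be the algebra of polynomials in the components of the $n_\alpha$, and write $r^k=\prod r_\alpha^{k_\alpha}$ for $k\in\dZ^A$. The monomials
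\begin{equation}\label{mono}
g\,u\,r^k\partial^\gamma,\qquad g\in G,\ u\in\cN,\ k\in\dZ^A,\ \gamma\in\dN_0^d,
\end{equation}
span a $*$-algebra $\cA$ of operators on $C_0^\infty(\Omega)$. Let $\cB_K$ be the span of the monomials with $\deg u\le K$ and $|\gamma|\le k_\alpha\le K$ for all $\alpha$. Define
$$
\cM_K=\cB_K+\sum_\nu\partial_\nu\cB_K+\sum_\alpha r_\alpha^{-1}\cB_K,\qquad \cB=\bigcup_K\cB_K,\qquad \cM=\bigcup_K\cM_K,
$$
and let $\cW$ be the span of the products $v^*v'$ with $v,v'\in\cM$. The space $\cW$ contains $H$, $\Delta$, $r_\alpha^{-1}$, $r_\alpha^{-2}$ and all polynomials in the positions and distances. Each $a\in\cW$ has a finite expectation $\langle a\rangle_\psi$ in each eigenfunction $\psi$ of $H_e$ with eigenvalue below $\Sigma$ (Lemma \ref{sound}).

Write $\re a=\frac12(a+a^*)$. For $E\in\dR$ let $\cC_K(E)\subset\cW$ be the cone of finite sums of elements
\begin{equation}\label{cone}
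v^*v,\qquad v^*r_\alpha v,\qquad b^*\Pi_\tau b,\qquad \re\big(b(H-E)\big),\qquad \re\big(b(1-e)\big),
\end{equation}
where $v\in\cM_K$, $b\in\cB_K$, $\alpha\in A$, and $\tau\in G$ is a transposition. Our Positivstellensatz reads as follows.

\begin{theorem}\label{T1}
Let $E<\Sigma$ and let $c=c^*\in\cW$. Suppose that $\langle c\rangle_\psi>0$ for all nonzero $\psi\in\ker(H_e-E)$. Then there are $K\in\dN$ and $\eta>0$ such that
$$
c\in\cC_K(E')\qquad\text{whenever } |E'-E|\le\eta .
$$
In particular, if $E$ is not an eigenvalue of $H_e$, this holds for $c=-1$.
\end{theorem}

Let $\cF_K(E)$ be the set of hermitian linear functionals $\omega$ on $\cW$ which satisfy $\omega(1)=1$ and are nonnegative on $\cC_K(E)$. We call $E$ \emph{allowed at level $K$} if $\cF_K(E)\ne\emptyset$. This is the eigenstate bootstrap. It is a finite semidefinite feasibility problem, and it involves no integrals, no cutoff and no assumed bound on the moments. The constraints $\omega(v^*r_\alpha v)\ge0$ are the Stieltjes conditions used for hydrogen in \cite{BH2}. Since $g\cB_K=\cB_K$, one transposition for each species suffices in (\ref{cone}).

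\begin{theorem}\label{T2}
(i) Each eigenvalue of $H_e$ below $\Sigma$ is allowed at all levels. Conversely, given $E_1<\Sigma$ and $\varepsilon>0$, there is a level at which every allowed energy $E\le E_1$ lies within $\varepsilon$ of an eigenvalue of $H_e$.\\
(ii) Suppose that $K_n\to\infty$, $E_n\to E<\Sigma$ and $\omega_n\in\cF_{K_n}(E_n)$. Then $E$ is an eigenvalue of $H_e$, and for every $c=c^*\in\cW$,
$$
\min_\psi\,\langle c\rangle_\psi\le\liminf_n\omega_n(c)\le\limsup_n\omega_n(c)\le\max_\psi\,\langle c\rangle_\psi ,
$$
where $\psi$ runs through the unit vectors of $\ker(H_e-E)$.
\end{theorem}

Theorem \ref{T2} remains true when further valid constraints are added. We obtain no rate of convergence. Nor do we decide which energies $E\ge\Sigma$ are allowed; by the HVZ theorem all of them belong to the spectrum.

Section 2 shows that eigenfunctions satisfy the constraints and that $\Pi_\tau$ cannot be omitted. In Section 3 we derive elliptic estimates inside an auxiliary cone. In Section 4 we separate $c$ from this cone and pass to a limit in which some of the distances $r_\alpha$ may become infinite. Section 5 represents the limit by a solution of the Schr\"odinger equation for the remaining clusters. The proofs are completed in Section 6. The technique of separating by means of an order unit, and of then treating a finite part and a part at infinity, is that of K.~Schm\"udgen \cite{S1}. There it is applied to an algebra of fractions and leads to denominators. We avoid these by selecting a maximal term among the weighted moments, as is done for power series in Wiman--Valiron theory \cite{Ha}.

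We write $|a|^2=a^*a$ and $|\nabla a|^2=\sum_\nu|\partial_\nu a|^2$ for $a\in\cA$. Here $\partial_\nu a$ is a product of operators; the derivative of a coefficient $f$ is written $(\partial_\nu f)$. The unit multi-indices in $\dZ^A$ are $\one_\alpha$, and $k^h=\prod k_\alpha^{h_\alpha}$ with $0^0=1$. Scalar products are linear in the second variable. The letter $C$ stands for positive constants.

\section{Eigenfunctions and the Pauli Element}

The three components of the linear part $\ell'_\alpha$ of $\ell_\alpha$ are orthogonal and of equal length. Hence there are constants $\kappa_\alpha>0$ such that
\begin{equation}\label{kappa}
\sum_\nu(\partial_\nu r_\alpha)^2=\kappa_\alpha,\qquad (\Delta r_\alpha)=2\kappa_\alpha/r_\alpha .
\end{equation}
The functions $(\partial_\nu r_\alpha)$ and the components of $r_\alpha(\partial_\nu n_\alpha)$ lie in $\cN$. Therefore
\begin{equation}\label{der}
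\big(\partial^\delta(ur^k)\big)\in\sum_{h\in\dN_0^A,\ |h|=|\delta|}\cN\,r^{k-h},\qquad u\in\cN .
\end{equation}
From (\ref{der}) and the Leibniz rule we see that $\cB$ is a $*$-algebra and that $\cM$ is a $\cB$-bimodule spanned by the monomials
\begin{equation}\label{span}
g\,u\,r^k\partial^\gamma\quad(k_\alpha\ge|\gamma|-1\text{ for all }\alpha)\qquad\text{and}\qquad g\,u\,r_\alpha^{-1}r^k ,
\end{equation}
with $k\in\dN_0^A$ in both cases.

Put $\rho=\min(1,\min_\alpha r_\alpha)$. We shall use cutoff functions $\chi_\varepsilon(x)=\chi_0(\varepsilon x)\prod_\alpha\chi_1(r_\alpha/\varepsilon)$, $0<\varepsilon<1$. Here $\chi_0\in C_0^\infty(X)$ equals $1$ near $0$, and $\chi_1$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $|(\partial^\gamma\chi_\varepsilon)|\le C_\gamma\rho^{-|\gamma|}$. Together with Hardy's inequality $\|r_\alpha^{-1}\varphi\|\le C\|\nabla\varphi\|$ this shows that $C_0^\infty(\Omega)$ is dense in $H^1(X)$. We also recall a consequence of the spectral theorem:
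\begin{equation}\label{weak}
\liminf_n\,\langle\varphi_n,H\varphi_n\rangle\ge\Sigma\quad\text{if }\varphi_n\in eH^1(X),\ \|\varphi_n\|=1,\ \varphi_n\to0\text{ weakly in }L^2 .
\end{equation}

\begin{lemma}\label{sound}
Let $E<\Sigma$ and $\psi\in\ker(H_e-E)$. Then $v\psi\in L^2(\Omega)$ for all $v\in\cM$, and $\langle v^*v'\rangle_\psi:=\langle v\psi,v'\psi\rangle$ defines a hermitian linear functional on $\cW$. It is nonnegative on every $\cC_K(E)$.
\end{lemma}

\pf We begin with the standard decay argument (cf.\ \cite{A}). Given $s>0$, choose $R$ with $(s/R)^2<\Sigma-E$ and put $f_\varepsilon=\big((R^2+|x|^2)^{-1/2}+\varepsilon\big)^{-s}$. This function is bounded and $G$-invariant, and
$$
\langle f_\varepsilon\psi,(H-E)f_\varepsilon\psi\rangle=\|(\nabla f_\varepsilon)\psi\|^2\le(s/R)^2\|f_\varepsilon\psi\|^2 .
$$
If $\|f_\varepsilon\psi\|\to\infty$ as $\varepsilon\to0$, the normalized vectors tend weakly to zero, contrary to (\ref{weak}). So $f_\varepsilon\psi$ is bounded in $L^2$, and by the same inequality in $H^1$. Hardy's inequality gives $\rho^{-1}(1+|x|)^s\psi\in L^2$.

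Since $|(\partial^\gamma V)|\le C_\gamma\rho^{-1-|\gamma|}$, interior elliptic estimates on balls whose radius is a small multiple of $\rho$ now yield
$$
\rho^{|\gamma|-1}(1+|x|)^s\,\partial^\gamma\psi\in L^2(\Omega)\qquad\text{for all }\gamma\text{ and }s .
$$
By dominated convergence $\chi_\varepsilon\psi\to\psi$ in all these weighted norms. In view of (\ref{span}), $v\chi_\varepsilon\psi\to v\psi$ in $L^2$ for $v\in\cM$. Hence $\lim_{\varepsilon\to0}\langle\chi_\varepsilon\psi,a\chi_\varepsilon\psi\rangle$ exists for $a\in\cW$ and is the required functional.

The operators $L_\tau^2$ and $\tau$ act as $l(l+1)$ and $(-1)^l$ on spherical harmonics of degree $l$ in $x_i-x_{i'}$. As $l(l+1)-1+(-1)^l\ge0$, we have $\Pi_\tau\ge0$ on $C_0^\infty(\Omega)$. So the functional is nonnegative on the first three types of elements in (\ref{cone}). It vanishes on the fourth because $\chi_\varepsilon\psi$ and $b^*\chi_\varepsilon\psi$ converge in the form domain $H^1(X)$, and on the fifth because $e\psi=\psi$. \qed

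\noindent{\bf Example 1} \emph{Electrons.}\\
Let $G=S_N$ and let $e$ be the sum of the isotypic projections for the Young diagrams with at most two columns. Then $eL^2(X)$ is spanned by the spatial components of antisymmetric wave functions with spin $\frac12$, so $H_e$ has the physical spectrum. If there is a bound state below $\Sigma$, Theorem \ref{T2} shows that the infimum of the allowed energies increases to the fermionic ground state energy. Taking a single diagram fixes the total spin.

\medskip
\noindent{\bf Example 2} \emph{The Pauli element is needed.}\\
Let $\psi$ be a normalized $G$-invariant eigenfunction with eigenvalue $E$ below the threshold of the symmetric sector. For any $e$, choose a unitary representation $\pi$ of $G$ and a unit vector $\xi=\pi(e)\xi$. Each $a\in\cA$ is uniquely of the form $\sum D_g\,g$ with differential operators $D_g$. Let it act as $\sum D_g\,g\otimes\pi(g)$. Then $e(\psi\otimes\xi)=\psi\otimes\xi$, and the vector state of $\psi\otimes\xi$ satisfies at all levels all constraints which do not involve $\Pi_\tau$. Thus, without $\Pi_\tau$, the bootstrap for lithium would allow the ground state energy of three bosonic electrons.

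\section{An Auxiliary Cone}

From now on $E$ is fixed. Let $\cC$ be the set of all $a\in\cW$ for which there are $K$ and $\eta>0$ such that $a\in\cC_K(E')$ whenever $|E'-E|\le\eta$. It is a convex cone, and Theorem \ref{T1} asserts that $c\in\cC$. We write $a\preceq a'$ if $a'-a\in\cC$.

For $v,v',v_i\in\cM$, $t>0$, $g\in G$ and $u\in\cN$ we have
\begin{equation}\label{elem}
\begin{gathered}
\pm2\re(v^*v')\preceq t|v|^2+t^{-1}|v'|^2,\\
|v_1+\dots+v_n|^2\preceq n\sum|v_i|^2,\qquad |guv|^2\preceq C_u|v|^2 .
\end{gathered}
\end{equation}
The last relation follows from $n_\alpha\cdot n_\alpha=1$. Writing $H-E=(H-E')+(E'-E)$ we get
\begin{equation}\label{eq}
\pm\re\big(b^*b'(H-E)\big)\preceq\varepsilon\big(|b|^2+|b'|^2\big)\qquad\text{for } b,b'\in\cB,\ \varepsilon>0 .
\end{equation}
By (\ref{kappa}), Hardy's inequality is the identity
\begin{equation}\label{hardy}
|\nabla b|^2-\frac{\kappa_\alpha}{4}\,|r_\alpha^{-1}b|^2=\sum_\nu\Big|\Big(\partial_\nu+\frac{(\partial_\nu r_\alpha)}{2r_\alpha}\Big)b\Big|^2,\qquad b\in\cB .
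\end{equation}
Applying (\ref{elem}) to $b^*r_\alpha^{-1}b$ and using (\ref{hardy}), we find a constant $C_0$ such that
\begin{equation}\label{form}
\tfrac12|\nabla b|^2\preceq b^*Hb+C_0|b|^2,\qquad b\in\cB .
\end{equation}
The difference of the two sides of (\ref{form}) is a sum of squares $|v|^2$ with $v\in\cM$.

For $k\in\dN_0^A$ and $n\in\dN_0$ put
$$
T_n(k)=\sum_{0\le h\le k,\ |h|\le n}k^{2h}\,r^{2(k-h)} .
$$
Comparing coefficients gives
\begin{equation}\label{T}
T_n(k-h)\preceq k^{2h}\,T_n(k-h)\preceq T_{n+|h|}(k),\qquad 0\le h\le k .
\end{equation}

\begin{lemma}\label{ell}
There are constants $C_n$ and $C$, independent of $k\in\dN_0^A$, such that
\begin{align}
|r^k\partial^\gamma|^2&\preceq C_nT_n(k)\qquad\text{if }|\gamma|=n\text{ and }k_\alpha\ge n-1\text{ for all }\alpha,\label{e1}\\
|r_\alpha^{-1}r^k|^2&\preceq C\,T_1(k)\qquad\text{for }\alpha\in A.\label{e2}
\end{align}
\end{lemma}

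\pf Relation (\ref{e1}) is trivial for $n=0$. Assume it for all orders up to $n$. Let $|\gamma|=n$ and $k_\alpha\ge n$ for all $\alpha$. Put $f=r^k$ and $b=f\partial^\gamma\in\cB$. The identity $f(H-E)f=\re(f^2(H-E))+\sum_\nu(\partial_\nu f)^2$ gives
\begin{equation}\label{ims}
b^*(H-E)b=\re\big(b^*b(H-E)\big)+\re\big(b^*f\,[V,\partial^\gamma]\big)+\sum_\nu|(\partial_\nu f)\partial^\gamma|^2 .
\end{equation}
We estimate the three terms on the right.

The first is $\preceq|b|^2\preceq C_nT_n(k)$ by (\ref{eq}).

In the second, $f[V,\partial^\gamma]=\sum_\alpha r_\alpha^{-1}b_\alpha$, where
$$
b_\alpha=\sum_{\delta\le\gamma,\ \delta\ne\gamma}u_{\alpha\delta}\,r^{k-|\gamma-\delta|\one_\alpha}\,\partial^\delta\in\cB
$$
and the $u_{\alpha\delta}\in\cN$ do not depend on $k$. The induction hypothesis and (\ref{T}) give $|b_\alpha|^2\preceq CT_n(k)$. By (\ref{elem}) and (\ref{hardy}),
$$
\re\big(b^*f\,[V,\partial^\gamma]\big)=\sum_\alpha\re\big((r_\alpha^{-1}b)^*b_\alpha\big)\preceq\tfrac14|\nabla b|^2+CT_n(k).
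$$

In the third, $(\partial_\nu f)\partial^\gamma=\sum_\alpha k_\alpha(\partial_\nu r_\alpha)r^{k-\one_\alpha}\partial^\gamma$. Only indices with $k_\alpha\ge1$ contribute, and to these the induction hypothesis applies. Hence $|(\partial_\nu f)\partial^\gamma|^2\preceq CT_{n+1}(k)$ by (\ref{T}).

Now (\ref{form}) and (\ref{ims}) yield $|\nabla b|^2\preceq CT_{n+1}(k)$. Since $r^k\partial_\nu\partial^\gamma=\partial_\nu b-(\partial_\nu f)\partial^\gamma$, this proves (\ref{e1}) for $n+1$. The estimate of $|\nabla b|^2$ for $n=0$ and (\ref{hardy}) give (\ref{e2}). \qed

\section{Separation and Passage to a Subsystem}

For $S\subset A$ put
$$
X_S=\{y\in X:\ell'_\beta(y)=0\text{ for all }\beta\in S\},\qquad X^S=X_S^\perp .
$$
We call $S$ \emph{closed} if it contains every $\alpha$ such that $\ell'_\alpha$ vanishes on $X_S$. A closed set describes a decomposition into clusters, and $X^S$ is the space of their internal coordinates. Note that $X_A=\{0\}$.

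Let $S$ be closed. An \emph{$S$-transposition} is a transposition $(i\,i')\in G$ such that the index of $x_i-x_{i'}$ belongs to $S$. These generate a group $G_S$. It fixes $X_S$ pointwise and therefore preserves $S$.

We define $\Omega_S$, $V_S$, $H_S$, $\cA_S$, $\cB_S$, $\cM_S$ and $\cW_S$ as before, with $S$ and $G_S$ in place of $A$ and $G$. The space $X$ and all derivatives $\partial_1,\dots,\partial_d$ are retained. The coefficients of operators in $\cA_S$ are constant along $X_S$, and $\Omega_S=\Omega^S\times X_S$ with $\Omega^S=\Omega_S\cap X^S$.

If $e=\sum_{g\in G}e(g)g$, put $\tilde e=\sum_{g\in G_S}e(g)g$. This element of $\dC[G_S]$ is positive, being the compression of $e$ to $\ell^2(G_S)$. Let $e_S\in\dC[G_S]$ be its support projection. The canonical trace of $(1-e_S)e(1-e_S)$ equals that of $(1-e_S)\tilde e=0$. Hence, for some $\kappa>0$,
\begin{equation}\label{eS}
(1-e_S)e=0\qquad\text{and}\qquad\tilde e\ge\kappa\,e_S .
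\end{equation}
For $S=A$ we have $G_S=G$ and $e_S=e$.

\medskip
\noindent{\bf Definition:} Let $S$ be closed. An \emph{$S$-functional} is a hermitian linear functional $\omega$ on $\cW_S$ with $\omega(1)>0$ such that the following holds for all $v\in\cM_S$, $b\in\cB_S$, $\beta\in S$ and all $S$-transpositions $\tau$:
\begin{enumerate}
\item[(a)] $\omega(v^*v)\ge0$, $\omega(v^*r_\beta v)\ge0$ and $\omega(b^*\Pi_\tau b)\ge0$;
\item[(b)] $\omega(b(H_S-E))=0$ and $\omega(1-e_S)=0$;
\item[(c)] $\omega(|r_\beta^tv|^2)\le(C_v\,t\log t)^{2t}$ for all integers $t\ge2$.
\end{enumerate}

\begin{lemma}\label{limit}
Suppose that $c=c^*\in\cW$ is not in $\cC$. Then there exist a closed set $S$ and an $S$-functional $\omega$ such that either $S\ne A$, or $S=A$ and $\omega(c)\le0$.
\end{lemma}

\pf \emph{Step 1. Separation.} For $p\in\dN$ let $I_p=\{0,\dots,2p\}^A$ and $\Theta_p=\sum_{k\in I_p}r^{2k}$. Let $\cU_p$ be the real vector space of hermitian $a\in\cW$ such that $\pm a\preceq t\Theta_p$ for some $t>0$. By Lemma \ref{ell}, it contains $|v|^2$ for each monomial (\ref{span}) with $k\in I_p$. By (\ref{elem}), $c\in\cU_p$ for large $p$.

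The element $\Theta_p$ is an internal point of the cone $\cC\cap\cU_p$ in $\cU_p$. By Eidelheit's separation theorem (\cite{K}, \S17) there is a linear functional $\omega_p\neq0$ on $\cU_p$ which is nonnegative on this cone and satisfies $\omega_p(c)\le0$. Necessarily $\omega_p(\Theta_p)>0$. We extend $\omega_p$ complex linearly.

On the vector space of all $v\in\cM$ with $|v|^2\in\cU_p$, the form $\omega_p(v^*v')$ is defined and positive semidefinite. Let $\|\cdot\|_p$ be its seminorm. If $b,b'\in\cB$ lie in this space, then (\ref{eq}), applied to $b$ and $\im b$, gives
\begin{equation}\label{eqp}
\omega_p\big(b^*b'(H-E)\big)=0 .
\end{equation}

\emph{Step 2. The maximal term.} Define
$$
\lambda_n=n\log(n+1),\qquad\Lambda_0=1,\qquad\Lambda_n=\lambda_1\cdots\lambda_n,\qquad\Lambda_k=\prod_\alpha\Lambda_{k_\alpha}.
$$
Two properties of these numbers matter. We have $n/\lambda_n\to0$, which will make commutators disappear, and $\sum1/\lambda_n=\infty$, which is Carleman's condition.

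Among the $k\in I_p$ with even entries, choose $j=j(p)$ such that $\|r^k\|_p/\Lambda_k$ is maximal at $k=j$. For arbitrary $k\in I_p$ let $k^+$ and $k^-$ arise by rounding the entries up and down to even numbers. Then $\|r^k\|_p^2\le\|r^{k^+}\|_p\|r^{k^-}\|_p$. Also $\Lambda_{k^+}\Lambda_{k^-}\le C\Lambda_k^2$, because $\lambda_{n+1}/\lambda_n$ is bounded. In particular $\|r^j\|_p>0$. We normalize $\omega_p$ by $\|r^j\|_p=1$ and obtain
$$
\|r^k\|_p\le C\,\Lambda_k/\Lambda_j,\qquad k\in I_p .
$$
Here and below the constants do not depend on $p$. For $0\le h\le k$ and $|h|\le n$ we have $k^h\Lambda_{k-h}\le C_n\Lambda_k$. So Lemma \ref{ell} gives, for the monomials in (\ref{span}) with $k\in I_p$,
\begin{equation}\label{bound}
\|r^k\partial^\gamma\|_p\le C_\gamma\,\Lambda_k/\Lambda_j,\qquad\|r_\alpha^{-1}r^k\|_p\le C\,\Lambda_k/\Lambda_j .
\end{equation}

We pass to a subsequence along which each $j_\alpha$ is constant or tends to infinity. Let $S$ be the set of indices for which it is constant. Write $j=j^0+j^\infty$, where $j^0$ is supported on $S$ and $j^\infty$ on $A\setminus S$.

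The set $S$ is closed. Indeed, suppose that $\alpha\notin S$ and that $\ell_\alpha'$ vanishes on $X_S$. Then $r_\alpha^2$ is a polynomial in the components of $\ell_\beta=r_\beta n_\beta$, $\beta\in S$. By (\ref{bound}), $\|r_\alpha^2r^j\|_p$ is bounded, whereas $\|r_\alpha^{-2}r^j\|_p\to0$. This contradicts $1=\|r^j\|_p^2\le\|r_\alpha^2r^j\|_p\|r_\alpha^{-2}r^j\|_p$.

\emph{Step 3. The limit.} Put
$$
w=w_p=\sum_{g\in G_S}r^{gj^\infty}.
$$
This function commutes with $G_S$. Let $J=gj^\infty$ be one of its exponents. It is supported on $A\setminus S$, its entries there tend to infinity, and $\Lambda_j=\Lambda_{j^0}\Lambda_J$. By the Leibniz rule, the commutator $[\partial^\gamma,r^J]$ is a sum of terms
\begin{equation}\label{terms}
O(J^h)\,u\,r^{J-h}\partial^\delta,\qquad h\in\dN_0^{A\setminus S},\ h\ne0,\ \delta\le\gamma .
\end{equation}
Here $O(J^h)$ is a scalar, and $(u,h,\delta)$ runs through a finite set which does not depend on $p$. Since $n/\lambda_n\to0$,
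\begin{equation}\label{small}
J^h\,\Lambda_{J-h}/\Lambda_J\to0\qquad\text{as }p\to\infty .
\end{equation}

Let $v=g'ur^l\partial^\gamma$ or $v=g'ur_\beta^{-1}r^l$ be one of the spanning monomials of $\cM_S$, so that $l\in\dN_0^S$. For large $p$ we have $l+J\in I_p$ and $vw\in\cM$. Likewise $bw\in\cB$ for $b\in\cB_S$ and large $p$. From (\ref{bound})--(\ref{small}) we get
\begin{equation}\label{vw}
\limsup_p\|vw\|_p\le C\Lambda_l ,
\end{equation}
where $C$ depends on $u$ and $\gamma$ but not on $l$. The space $\cW_S$ has countable dimension. So, along a further subsequence,
$$
\omega(a):=\lim_p\omega_p(waw)
$$
exists for all $a\in\cW_S$. Property (a) is inherited from the $\omega_p$. Property (c) follows from (\ref{vw}), because $\Lambda_{l+t\one_\beta}\le(C_l\,t\log t)^t$.

To prove (b), consider
$$
s_p=(H_S-E)w-w(H-E)=-[\Delta,w]-\sum_{\alpha\notin S}q_\alpha r_\alpha^{-1}w .
$$
It is a sum of terms of the form (\ref{terms}), so $\|s_p\|_p\to0$ by (\ref{bound}) and (\ref{small}). For $b\in\cB_S$, equation (\ref{eqp}) gives
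$$
|\omega_p(wb(H_S-E)w)|=|\omega_p((b^*w)^*s_p)|\le\|b^*w\|_p\,\|s_p\|_p\to0 .
$$
By (\ref{eS}), the hermitian element $w(1-e_S)w$ equals $w^2(1-e_S)(1-e)$. Hence it lies in $\cC\cap(-\cC)$, and $\omega(1-e_S)=0$.

Since $j$ has even entries, $wr^{2j^0}w$ is a sum of squares $r^{2k}$ with $k\in I_p$, one of which is $r^{2j}$. Thus $\omega(r^{2j^0})\ge1$, and the Cauchy--Schwarz inequality gives $\omega(1)>0$. Finally, if $S=A$, then $w$ is the constant $|G|$, so $\omega(c)\le0$. \qed

\section{Representation of $S$-Functionals}

This section is devoted to the proof of the following lemma.

\begin{lemma}\label{rep}
For each $S$-functional $\omega$ there are a separable Hilbert space $\cK$ and a real analytic map $\Psi:\Omega_S\to\cK$ with the following properties.\\
(i) $(H_S-E)\Psi=0$ on $\Omega_S$, and $e_S\Psi=\Psi$.\\
(ii) For $a\in\cA_S$ the function $\|a\Psi\|_\cK$ is constant along $X_S$.\\
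(iii) For $v\in\cM_S$, and $f=1$ or $f=r_\beta$ with $\beta\in S$,
$$
\int_{\Omega^S}f\,\|v\Psi\|_\cK^2\,dx\le\omega(v^*fv),\qquad\int_{\Omega^S}\langle\Psi,v\Psi\rangle_\cK\,dx=\omega(v).
$$
\end{lemma}

If $S$ is empty, $\Omega^S$ is a point of mass one. We need a version with first derivatives of a classical approximation result (cf.\ \cite{J}).

\begin{lemma}\label{dense}
Let $\sigma$ be a finite positive measure on $\dR^n$ with $\int|x|^{2t}d\sigma\le(Ct\log t)^{2t}$ for all $t\ge2$. For each $f\in C_0^\infty(\dR^n)$ there are polynomials $f_m$ such that $f_m\to f$ and $(\nabla f_m)\to(\nabla f)$ in $L^2(\sigma)$.
\end{lemma}

\pf Let $h_0,\dots,h_n\in L^2(\sigma)$, and suppose that $T(f)=\int\big(h_0f+\sum h_\nu(\partial_\nu f)\big)d\sigma$ vanishes on polynomials. For $\zeta\in\dR^n$ the function $s\mapsto T(\exp(\im s\,\zeta\cdot x))$ is smooth, and all its derivatives vanish at $0$. On each bounded interval its $t$-th derivative is at most $(C't\log t)^t$ in modulus for $t\ge2$. By the Denjoy--Carleman theorem (\cite{R}, Theorem 19.11) it vanishes identically. Fourier inversion gives $T(f)=0$ for $f\in C_0^\infty(\dR^n)$, and the assertion follows by duality. \qed

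\subsection{Spectral measures}

Let $\cH$ be the Hilbert space obtained from $\cM_S$ and the form $\omega(v^*v')$. Left multiplication defines a $*$-representation of $\cB_S$ on the image of $\cM_S$. The $r_\beta$, $\beta\in S$, and the components of the $n_\beta$ act as commuting symmetric operators, and the latter are bounded.

We use the following theorem of A.~E.~Nussbaum (\cite{Nu}, see also \cite{S2}, Section 7.4). Suppose that finitely many symmetric operators commute on a common dense invariant domain, and that $\sum_t\|T^t\xi\|^{-1/t}=\infty$ for each of these operators $T$ and each $\xi$ in the domain. Then their closures are strongly commuting self-adjoint operators. By (c) the theorem applies to the $r_\beta$ and the components of the $n_\beta$.

Every polynomial relation between these functions holds almost everywhere for the joint spectral measure, and $r_\beta\ge0$ by (a). The coordinates of $X^S$ are affine combinations of the components of the $r_\beta n_\beta$. Taking the image under these coordinates, we get a spectral measure $P$ on $X^S$. The relations $\ell_\beta(x)=r_\beta n_\beta$ and $n_\beta\cdot n_\beta=1$ show that $r_\beta$ acts as $\int|\ell_\beta|\,dP$, and that $n_\beta$ acts on $P(\Omega^S)\cH$ as $\int\ell_\beta/|\ell_\beta|\,dP$. The group $G_S$ acts unitarily and permutes the generators up to signs, so $gP(Y)g^{-1}=P(gY)$.

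An element $b\in\cB_S$ can be written as $r_\beta(r_\beta^{-1}b)$ with $r_\beta^{-1}b\in\cM_S$. It is therefore orthogonal to the kernel of the closure of $r_\beta$. Hence
\begin{equation}\label{carried}
P(\Omega^S)\,b=b,\qquad b\in\cB_S .
\end{equation}

For $v,v'\in\cM_S$ let $\mu_{v,v'}$ be the restriction of $\langle v,P(\cdot)v'\rangle$ to $\Omega^S$. Since $|x|\le C(1+\sum_{\beta\in S}r_\beta)$ on $X^S$, condition (c) shows that Lemma \ref{dense} applies to all finite sums of measures $\mu_{v,v}$.

Put $Q=\prod_{\beta\in S}r_\beta$. For $a,a'\in\cA_S$ we have $Q^na,Q^na'\in\cB_S$ if $n$ is large, and we define
$$
\mu_{a,a'}=Q^{-2n}\mu_{Q^na,Q^na'} .
$$
This Radon measure on $\Omega^S$ does not depend on $n$, and the definition agrees with the previous one on $\cM_S$. The family $\mu_{a,a'}$ is positive semidefinite, and it is sesquilinear over the multiplication operators in $\cA_S$.

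Let $b,b'\in\cB_S$ and let $f$ be a polynomial on $X^S$, regarded as a function on $X$. We apply $\omega$ to the identity $b^*(\partial_\nu f)b'+(\partial_\nu b)^*fb'+b^*f\partial_\nu b'=0$. By (\ref{carried}) this gives
$$
\int(\partial_\nu f)\,d\mu_{b,b'}+\int f\,d\mu_{\partial_\nu b,b'}+\int f\,d\mu_{b,\partial_\nu b'}=0 .
$$
By Lemma \ref{dense} the same holds for $f\in C_0^\infty(\Omega^S)$. Let $F_{a,a'}$ be the distribution on $\Omega_S$ given by the product of $\mu_{a,a'}$ and Lebesgue measure on $X_S$. The last formula and the product rule for the factor $Q^{-2n}$ yield
\begin{equation}\label{leib}
\partial_\nu F_{a,a'}=F_{\partial_\nu a,a'}+F_{a,\partial_\nu a'},\qquad a,a'\in\cA_S .
\end{equation}
Thus all derivatives of $F_{a,a'}$ are measures, and $F_{a,a'}$ is a smooth function. Moreover, for $g\in G_S$,
\begin{equation}\label{Frel}
F_{ga,ga'}(gx)=F_{a,a'}(x),\qquad F_{a,a'(H_S-E)}=0,\qquad F_{1-e_S,1-e_S}=0 .
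\end{equation}
The first relation is the covariance of $P$, and the other two follow from (b). Indeed, for large $n$ both $Q^na'$ and $b=Q^na'(H_S-E)$ lie in $\cB_S$, and then $\omega(b^*b)=0$.

\subsection{Construction of the wave function}

We first prove Cauchy estimates by the classical method of nested balls (cf.\ \cite{Ho}, Section 7.5). Fix $x_0\in\Omega_S$. Choose $R\le1$ so small that the closed ball $B_R$ about $x_0$ lies in $\Omega_S$ and that $|(\partial^\gamma(V_S-E))|\le R^{-|\gamma|-1}|\gamma|!$ on $B_R$ for all $\gamma$. Put $[a]_t=(\int_{B_t}F_{a,a})^{1/2}$.

By (\ref{leib}), $\Delta F_{a,a}=2\sum_\nu F_{\partial_\nu a,\partial_\nu a}+2\re F_{a,\Delta a}$. Integrating against a cutoff function we get
$$
[\partial_\nu a]_{t-\theta}\le C\big(\theta^{-1}[a]_t+\theta\,[\Delta a]_t\big),\qquad0<\theta<t\le R .
$$
Let $g\in G_S$. Since $g$ commutes with $H_S$, (\ref{Frel}) gives $[\Delta\partial^\gamma g]_t=[\partial^\gamma(V_S-E)g]_t$. Fix $n\ge1$ and set
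$$
\theta=\frac R{2n},\qquad D_m=\theta^m\max_{|\gamma|=m}[\partial^\gamma g]_{R-m\theta}\qquad(0\le m\le n).
$$
For $m<n$ we have $m\theta/R\le\frac12$, and the Leibniz rule gives
$$
D_{m+1}\le C\Big(D_m+\frac{\theta^2}{R}\sum_{s=0}^m\Big(\frac{m\theta}{R}\Big)^sD_{m-s}\Big)\le C'\max_{s\le m}D_s .
$$
Hence $[\partial^\gamma g]_{R/2}\le C^{n+1}n!$ for $|\gamma|=n$, with $C$ independent of $n$. On a ball, a function is bounded by the $L^1$-norms of its derivatives of order at most $d$. Using (\ref{leib}) once more, we conclude that
\begin{equation}\label{cauchy}
F_{\partial^\gamma g,\partial^\gamma g}\le\big(C^{|\gamma|+1}|\gamma|!\big)^2\qquad\text{on }B_{R/2}.
\end{equation}
By (\ref{leib}) and (\ref{cauchy}), all $F_{a,a'}$ are real analytic on $\Omega_S$.

Let $O\subset\Omega_S$ be open and connected, and let $\Psi_g$, $g\in G_S$, be real analytic maps of $O$ into a Hilbert space. For $a=\sum D_g\,g\in\cA_S$, with differential operators $D_g$, put $\Phi_a=\sum D_g\Psi_g$. We call the family $(\Psi_g)$ a \emph{realization} on $O$ if its values span a dense subspace and
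$$
F_{a,a'}(x)=\langle\Phi_a(x),\Phi_{a'}(x)\rangle\qquad\text{for } a,a'\in\cA_S,\ x\in O .
$$

Realizations exist locally. Choose vectors $\xi_{\gamma,g}$ with Gram matrix $F_{\partial^\gamma g,\partial^{\gamma'}g'}(x_0)$, and define in their closed span
$$
\Psi_g(x)=\sum_\gamma\xi_{\gamma,g}\,\frac{(x-x_0)^\gamma}{\gamma!}.
$$
By (\ref{cauchy}) the series converges near $x_0$. By (\ref{leib}) the analytic functions $F_{a,a'}$ and $\langle\Phi_a,\Phi_{a'}\rangle$ have the same Taylor series at $x_0$.

The passage to a global realization is E.~Calabi's continuation argument \cite{C}. The closed span of the values of an analytic map on a connected set equals the closed span of its derivatives at any one point. So the restriction of a realization to a connected open subset is a realization. Moreover, two realizations on $O$ differ by a unique unitary operator, as we see by matching their derivatives at one point. Thus a local realization can be continued uniquely along any path. The set $\Omega_S$ is the complement of finitely many affine subspaces of codimension three, so it is connected and simply connected. By the monodromy theorem there is a realization $(\Psi_g)$ on $\Omega_S$. Its Hilbert space $\cK$ is separable.

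\subsection{The action of permutations}

It remains to show that $\Psi_g=g\Psi_1$. This is the point where the Pauli elements are used.

Let $\tau$ be an $S$-transposition with index $\beta\in S$. By (\ref{Frel}), the maps $x\mapsto\Psi_{\tau g}(\tau x)$ form another realization on $\Omega_S$. Hence there is a unitary $U$ on $\cK$ such that
$$
\Phi_{\tau a}=U\tau\,\Phi_a\qquad\text{for all }a\in\cA_S .
$$
Applying this twice gives $U^2=1$. We prove that $U=1$.

The vector fields $L_\tau$ are tangent to $X^S$ and generate rotations of this space. Consider the Hilbert space of all $\Phi\in L^2(\Omega^S;\cK)$ with $L_\tau\Phi\in L^2$, with the graph norm. On it we have the continuous form
$$
\mathfrak q(\Phi)=\|L_\tau\Phi\|^2-\|\Phi\|^2+\langle\Phi,U\tau\Phi\rangle .
$$
Let $\cZ$ be the closure of the subspace $\{\Phi_b|_{\Omega^S}:b\in Q\cB_S\}$. For such $b$ the components of $L_\tau b$ lie in $\cB_S$. So (\ref{carried}) and (a) give $\mathfrak q(\Phi_b)=\omega(b^*\Pi_\tau b)\ge0$. Hence $\mathfrak q\ge0$ on $\cZ$.

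The space $Q\cB_S$ is stable under multiplication by polynomials on $X^S$, and $|(L_\tau f)|\le Cr_\beta|(\nabla f)|$ for smooth $f$. We apply Lemma \ref{dense} to the sum of the measures $\mu_{v,v}$, where $v$ runs through $b$, $r_\beta b$ and the components of $L_\tau b$. It shows that $f\Phi_b\in\cZ$ for $f\in C_0^\infty(\Omega^S)$. Powers of $Q$ can be absorbed in $f$, so $f\Phi_a\in\cZ$ for all $a\in\cA_S$.

Let $x_0\in\Omega^S$. On a small ball $B\subset\Omega^S$ about $x_0$, which can be chosen independent of $\gamma$ and $g$, Taylor expansion about $x$ gives
$$
\partial^\gamma\Psi_g(x_0)=\sum_\delta\frac{(x_0-x)^\delta}{\delta!}\,\partial^{\gamma+\delta}\Psi_g(x),
$$
with convergence in $C^1(B)$. The vectors on the left span a dense subspace of $\cK$. Therefore $f\xi\in\cZ$ for all $f\in C_0^\infty(B)$ and all constant vectors $\xi\in\cK$. A partition of unity extends this to $f\in C_0^\infty(\Omega^S)$. Cutting off near the collision set, which gives convergence in $H^1$ with bounded supports, extends it to $f\in C_0^\infty(X^S)$.

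Now take a radial function $f\in C_0^\infty(X^S)$ of $L^2$-norm one. Then $L_\tau f=0$ and $\tau f=f$, so
$$
0\le\mathfrak q(f\xi)=\langle\xi,U\xi\rangle-\|\xi\|^2,\qquad\xi\in\cK .
$$
Hence $U=1$.

Since the $S$-transpositions generate $G_S$, we have $\Phi_a=a\Psi$ for all $a\in\cA_S$, where $\Psi=\Psi_1$. Assertion (i) of Lemma \ref{rep} now follows from (\ref{Frel}), and (ii) holds by the definition of $F_{a,a}$. The two integrals in (iii) are $\langle v,P(\Omega^S)fv\rangle$ and $\langle1,P(\Omega^S)v\rangle$. The first is at most $\omega(v^*fv)$ because $f\ge0$. The second equals $\omega(v)$ by (\ref{carried}). This proves Lemma \ref{rep}. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{lemma}\label{hvz}
If there is an $S$-functional with $S\ne A$, then $E\ge\Sigma$.
\end{lemma}

\pf We follow the easy half of the proof of the HVZ theorem (\cite{RS}, XIII.5). Let $\Psi$ be as in Lemma \ref{rep}. Since $S$ is closed and $S\ne A$, there is $y_0\in X_S\setminus\{0\}$ with $\ell'_\alpha(y_0)\ne0$ for all $\alpha\notin S$.

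Choose $\chi\in C_0^\infty(X_S)$ of $L^2$-norm one. For $T\ge1$, $x\in\Omega^S$ and $y\in X_S$ put
$$
\Psi_T(x+y)=T^{-\dim X_S/2}\,\chi(y/T)\,\Psi(x+y).
$$
By Lemma \ref{rep}, the functions $\Psi_T$, $\nabla\Psi_T$ and $r_\beta^{-1}\Psi_T$, $\beta\in S$, are square integrable on $\Omega_S$. The cutoff functions of Section 2, formed for $S$, show that $\Psi_T\in H^1(X;\cK)$. Further, $e_S\Psi_T=\Psi_T$ and $\|\Psi_T\|^2=\omega(1)>0$. On $\Omega_S$ the function $(H_S-E)\Psi_T$ consists of terms in which $\chi$ is differentiated, so its $L^2$-norm is at most $C/T$.

Since $C_0^\infty(\Omega_S)$ is dense in $H^1(X)$, the components of $\Psi_T$ in an orthonormal basis of $\cK$ belong to the domain $H^2(X)$ of $H_S$. At least one nonzero component $\varphi$ satisfies
$$
e_S\varphi=\varphi,\qquad\|(H_S-E)\varphi\|\le CT^{-1}\|\varphi\|,
$$
with $C$ independent of $T$.

Let $\varphi_t=\varphi(\cdot-ty_0)$. These translations commute with $H_S$ and $G_S$. For $\alpha\notin S$ we have $\|r_\alpha^{-1}\varphi_t\|\to0$ as $t\to\infty$. This is clear for functions of compact support, and it extends to $H^1(X)$ by Hardy's inequality. As $e$ commutes with $H$,
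$$
\limsup_{t\to\infty}\|(H-E)e\varphi_t\|\le CT^{-1}\|\varphi\| .
$$

An element of $G$ which fixes $y_0$ is a product of transpositions in $G$ which fix $y_0$. By the choice of $y_0$ these are $S$-transpositions. So $gy_0\ne y_0$ for $g\notin G_S$, and hence $\langle\varphi_t,g\varphi_t\rangle\to0$ for such $g$. By (\ref{eS}),
$$
\|e\varphi_t\|^2=\langle\varphi_t,e\varphi_t\rangle\longrightarrow\langle\varphi,\tilde e\varphi\rangle\ge\kappa\|\varphi\|^2 .
$$
The vectors $e\varphi_t$ tend weakly to zero. Thus (\ref{weak}) gives $\Sigma\le E+C\kappa^{-1/2}T^{-1}$. Let $T\to\infty$. \qed

\noindent{\bf Proof of Theorem \ref{T1}.} Suppose that $c\notin\cC$. Since $E<\Sigma$, Lemmas \ref{limit} and \ref{hvz} give an $A$-functional $\omega$ with $\omega(c)\le0$. Let $\Psi$ be as in Lemma \ref{rep}, and let $\psi_n$ be its components in an orthonormal basis of $\cK$. Now $X^A=X$. As in the preceding proof, $\psi_n\in H^1(X)$, and the equation $(H-E)\psi_n=0$ holds weakly on all of $X$. Thus $\psi_n\in\ker(H_e-E)$, and $\sum\|\psi_n\|^2=\omega(1)>0$.

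By Lemma \ref{rep}(iii), the series $\sum_n\langle a\rangle_{\psi_n}$ converges for all $a\in\cW$. We claim that
$$
\omega'(a):=\omega(a)-\sum_n\langle a\rangle_{\psi_n}
$$
is zero. By Lemma \ref{rep}(iii), $\omega'$ vanishes on $\cM$ and is nonnegative on $v^*v$ and $v^*r_\alpha v$ for $v\in\cM$. Consequently it vanishes on $b(1-e)$, and $\omega'(b^*\Pi_\tau b)=\omega'(b^*L_\tau^2b)\ge0$ for $b\in\cB$. It also vanishes on $b(H-E)$, by (b) and Lemma \ref{sound}. So $\omega'$ is nonnegative on every $\cC_K(E)$, and hence on $\cC$.

Since $T_n(k)\in\cM$, Lemma \ref{ell} and (\ref{elem}) give $\omega'(|v|^2)=0$ for all monomials (\ref{span}). By the Cauchy--Schwarz inequality, $\omega'=0$.

It follows that $\omega(c)=\sum_n\langle c\rangle_{\psi_n}$. At least one $\psi_n$ is nonzero, so this number is positive by the hypothesis on $c$. This contradicts $\omega(c)\le0$. \qed

\noindent{\bf Proof of Theorem \ref{T2}.} (i) The first assertion is contained in Lemma \ref{sound}.

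By (\ref{form}) with $b=1$, the operator $H+C_0$ is a sum of squares of elements of some $\cM_{K_0}$. Hence $E+C_0=(H+C_0)-(H-E)\in\cC_{K_0}(E)$ for all $E$, and no $E<-C_0$ is allowed at level $K_0$.

The points of $[-C_0,E_1]$ at distance at least $\varepsilon$ from all eigenvalues form a compact set. By Theorem \ref{T1} with $c=-1$, each of them has a neighbourhood which contains no allowed energy from some level on. Finitely many of these neighbourhoods cover the set. We take the largest of the corresponding levels and $K_0$.

(ii) By Theorem \ref{T1} with $c=-1$, the number $E$ is an eigenvalue. Its eigenspace is finite dimensional. Let $t<\min_\psi\langle c\rangle_\psi$. Theorem \ref{T1} gives $c-t\in\cC_{K_n}(E_n)$ for large $n$, so $\omega_n(c)\ge t$. This proves the lower bound. Replacing $c$ by $-c$ gives the upper bound. \qed

\begin{thebibliography}{HHK}

\bibitem[A]{A}
Agmon, S., {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton Univ. Press, Princeton, 1982.

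\bibitem[BH1]{BH1}
Berenstein, D. and G. Hulsey, {\it Bootstrapping simple QM systems}, Preprint, 2021, arXiv:2108.08757.

\bibitem[BH2]{BH2}
Berenstein, D. and G. Hulsey, {\it Anomalous bootstrap on the half line}, 2022, arXiv:2206.01765.

\bibitem[C]{C}
Calabi, E., {\it Isometric imbedding of complex manifolds}, Ann. Math. {\bf 58} (1953), 1--23.

\bibitem[Ha]{Ha}
Hayman, W. K., {\it The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. {\bf 17} (1974), 317--358.

\bibitem[HB]{HB}
Handy, C. R. and D. Bessis, {\it Rapidly convergent lower bounds for the Schr\"odinger-equation ground-state energy}, Phys. Rev. Lett. {\bf 55} (1985), 931--934.

\bibitem[HHK]{HHK}
Han, X., S. A. Hartnoll and J. Kruthoff, {\it Bootstrapping matrix quantum mechanics}, Phys. Rev. Lett. {\bf 125} (2020), 041601.

\bibitem[Ho]{Ho}
H\"ormander, L., {\it Linear Partial Differential Operators}, Springer-Verlag, Berlin, 1963.

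\bibitem[J]{J}
de Jeu, M., {\it Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights}, Ann. Probab. {\bf 31} (2003), 1205--1227.

\bibitem[K]{K}
K\"othe, G., {\it Topological Vector Spaces I}, Springer-Verlag, Berlin, 1969.

\bibitem[LM]{LM}
Lawrence, S. and B. McPeak, {\it Quantum bootstrap for central potentials}, Preprint, 2025, arXiv:2512.09041.

\bibitem[Mo]{Mo}
Morita, T., {\it Universal bounds on quantum mechanics through energy conservation and the bootstrap method}, 2022, arXiv:2208.09370.

\bibitem[Nu]{Nu}
Nussbaum, A. E., {\it Quasi-analytic vectors}, Ark. Mat. {\bf 6} (1965), 179--191.

\bibitem[PNA]{PNA}
Pironio, S., M. Navascu\'es and A. Ac\'{\i}n, {\it Convergent relaxations of polynomial optimization problems with noncommuting variables}, SIAM J. Optim. {\bf 20} (2010), 2157--2180.

\bibitem[R]{R}
Rudin, W., {\it Real and Complex Analysis}, third edition, McGraw-Hill, New York, 1987.

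\bibitem[RS]{RS}
Reed, M. and B. Simon, {\it Methods of Modern Mathematical Physics II, IV}, Academic Press, New York, 1975, 1978.

\bibitem[S1]{S1}
Schm\"udgen, K., {\it A strict Positivstellensatz for enveloping algebras}, Math. Z. {\bf 254} (2006), 641--653.

\bibitem[S2]{S2}
Schm\"udgen, K., {\it Unbounded Self-adjoint Operators on Hilbert Space}, Springer-Verlag, Dordrecht, 2012.

\bibitem[ZK]{ZK}
Zhou, Y. and D. Keren, {\it Convergence without finite exactness in the eigenstate quantum bootstrap}, Preprint, 2026, arXiv:2610.07775.

\end{thebibliography}
\end{document}
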